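\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{coro}[theor]{Corollary}
\newtheorem*{known}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^1}
\newcommand{\C}{\mathcal C}
\newcommand{\LO}{\mathcal T}
\newcommand{\id}{\mathrm{id}}

\title{Smooth Recurrent Solutions of the Hamilton-Jacobi Equation:\\ Arbitrary Tonelli Hamiltonians and Optimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On each closed manifold of dimension at least two, Charfi built a time-periodic Tonelli Hamiltonian whose Hamilton-Jacobi equation has a smooth, recurrent, non-periodic solution. We prove that every smooth Tonelli Hamiltonian on such a manifold acquires a solution of this kind after a potential is added. For the kinetic energy of a Riemannian metric, the potential can be arbitrarily small.

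We also determine how regular these solutions can be. They exist in a Denjoy-Carleman class if and only if the class is not quasianalytic. In particular they can be Gevrey of any order greater than one, and are never real-analytic.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection{Overview}

Throughout, $M$ is a closed connected manifold of dimension $d$ with a fixed real-analytic structure, and $\T=\R/\Z$. A Tonelli Hamiltonian $H:\T\times T^*M\to\R$ defines the Hamilton-Jacobi equation
\begin{equation}\label{HJ}
\partial_tu+H(t,x,\partial_xu)=\alpha_0,
\end{equation}
where the critical value $\alpha_0$ is the constant for which viscosity solutions stay bounded. The Lax-Oleinik operator $\LO$ sends $u(0,\cdot)$ to $u(1,\cdot)$. A solution, or its initial datum $v$, is \emph{periodic} if $\LO^qv=v$ for some $q\ge1$. It is \emph{recurrent} if $\LO^{n_k}v\to v$ uniformly for some $n_k\to\infty$.

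Recurrent solutions are the possible large-time limits of solutions. They are stationary when $H$ is autonomous, by Fathi's convergence theorem \cite{Fat}. Fathi and Mather \cite{FM} showed that convergence can fail when $H$ depends on time. Bernard and Roquejoffre \cite{BR} proved that recurrent solutions are still periodic when $d=1$. In higher dimension they are described by a representation formula \cite{ChaR}, and they underlie the Birkhoff theorems for recurrent Lagrangian submanifolds in \cite{ChaB,CT}. Our starting point is the following example.

\begin{known}[Charfi \cite{Cha}]
If $d\ge2$, some $C^\infty$ Tonelli Hamiltonian on $\T\times T^*M$ has a $C^\infty$ solution that is recurrent and not periodic.
\end{known}

This leaves two questions. The first concerns the Hamiltonian. Charfi's has the form $\frac12|p|^2+p\cdot X_t(x)$, where the metric is flat in a chart and the drift $X_t$ is made to rotate infinitely many regions with growing periods. Can the same behaviour be obtained when the Hamiltonian is given and only a potential may be added, as in the forced Burgers equation? The second concerns the solution, which is built from flat functions. How regular can it be?

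\subsection{Main Results}

We measure regularity beyond $C^\infty$ in the Denjoy-Carleman scale. A \emph{weight sequence} is a positive sequence $m=(m_k)_{k\ge0}$ with
\[
1=m_0\le m_1,\qquad m_k^2\le m_{k-1}m_{k+1},\qquad \sup_{k\ge1}(m_{k+1}/m_k)^{1/k}<\infty .
\]
A smooth function $g$ is in the Roumieu class $\C^{\{m\}}$ if, on each compact subset $K$ of an analytic chart,
\begin{equation}\label{seminorm}
\sup_{k\ge0,\ x\in K}\frac{\|D^kg(x)\|}{r^k\,k!\,m_k}<\infty
\end{equation}
for some $r>0$. It is in the smaller Beurling class $\C^{(m)}$ if this holds for all $r>0$. These classes are \emph{non-quasianalytic} when
\begin{equation}\label{NQ}
\sum_{k\ge0}\frac{m_k}{(k+1)m_{k+1}}<\infty,
\end{equation}
and \emph{quasianalytic} otherwise. The sequence $m_k=1$ gives the analytic class. The Gevrey sequence $m_k=k!^{\gamma-1}$ and the sequence $m_k=\log(k+e)^{\gamma k}$ satisfy \eqref{NQ} exactly when $\gamma>1$.

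\begin{theor}\label{Main}
Let $d\ge2$, and let $\C$ be $C^\infty$ or a non-quasianalytic class $\C^{(m)}$. For every Tonelli Hamiltonian $H$ of class $\C$ there are $V\in\C(\T\times M)$ and a bounded solution $u\in\C(\R\times M)$ of
\begin{equation}\label{HJV}
\partial_tu+H(t,x,\partial_xu)+V(t,x)=0
\end{equation}
which is recurrent and not periodic. More precisely, $u(\cdot+k!,\cdot)\to u$ as $k\to\infty$ in the topology of $\C$, uniformly in time.

Suppose moreover that $H$ is autonomous, with $H(x,-p)=H(x,p)$ and $H(x,0)=0$. Then $V$ can be chosen arbitrarily small in the $C^\infty$ topology, and zero outside $\T\times U$ for any given non-empty open set $U\subset M$.
\end{theor}

For $H=\frac12|p|^2$, with any Riemannian metric, the field $\mathbf v=\nabla u$ is a classical, recurrent, non-periodic solution of the inviscid Burgers equation $\partial_t\mathbf v+\nabla_{\mathbf v}\mathbf v=-\nabla V$ with arbitrarily weak periodic forcing. This case already contains Charfi's theorem.

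The proof does not use completeness of the Hamiltonian flow. If one wants $H+V$ to be complete, and hence Tonelli, it suffices by Gr\"onwall's lemma that
\begin{equation}\label{growth}
|\partial_tH|\le \mathrm{const}\cdot(1+|H|).
\end{equation}
This holds for all autonomous Hamiltonians and for all Tonelli Hamiltonians that are quadratic polynomials in $p$.

The regularity in Theorem \ref{Main} cannot be improved, whatever the Hamiltonian.

\begin{theor}\label{Rigid}
Let $H$ be a $C^2$ Tonelli Hamiltonian and let $v$ be recurrent. If $\LO v-v$ belongs to a quasianalytic class $\C^{\{m\}}$, then $v$ is periodic. In particular, every real-analytic recurrent solution is periodic.
\end{theor}

Together with \cite{BR} for $d=1$, the two theorems give an exact criterion.

\begin{coro}\label{Dichotomy}
Let $H$ be a real-analytic Tonelli Hamiltonian satisfying \eqref{growth}, and let $m$ be a weight sequence. There is a potential $V\in\C^{\{m\}}$ for which $H+V$ has a recurrent, non-periodic solution of class $\C^{\{m\}}$ if and only if $d\ge2$ and \eqref{NQ} holds.
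\end{coro}

Analyticity of the potential alone does not force periodicity.

\begin{theor}\label{Analytic}
Let $d\ge2$ and let $H$ be a real-analytic Tonelli Hamiltonian satisfying \eqref{growth}. There is a real-analytic $V$ such that $H+V$ has a Lipschitz viscosity solution that is recurrent and not periodic. For $H=\frac12|p|^2$ on a flat torus, $V$ can be a trigonometric polynomial.
\end{theor}

We have not been able to decide whether a real-analytic Tonelli Hamiltonian can have a recurrent, non-periodic solution of class $C^\infty$, or even $C^1$.

From \cite{Cha} we take the idea of superposing solutions of growing periods, carried by rotating regions. The difficulty is that the rotations must now be produced by the potential. Any time-periodic function $S$ solves \eqref{HJV} for a suitable $V$, but its characteristics follow the field $\partial_pH(t,x,\partial_xS)$, which in the Riemannian case is a gradient. We prove that the time-one map of this field can nevertheless be prescribed exactly near a point, without loss of regularity. Related controllability results are due to Agrachev and Caponigro \cite{AC}, for families of vector fields stable under multiplication by functions, and to Abdelgalil and Georgiou \cite{AG1,AG2}, who factor smooth diffeomorphisms into optimal transport maps. Our statement is only local, but it allows any convex Hamiltonian and keeps the class $\C$.

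\subsection{Structure of the Article}

Section \ref{SecTools} collects the tools. Section \ref{SecControl} proves the controllability result, and Section \ref{SecConstruction} deduces Theorem \ref{Main}. Theorem \ref{Rigid} is proved in Section \ref{SecRigid}, which is independent of the construction, and Theorem \ref{Analytic} in Section \ref{SecAnalytic}.

\section{Preliminary Tools and Properties}\label{SecTools}

\subsection{Tonelli Hamiltonians and the Lax-Oleinik Operator}

\begin{defi}
A $C^2$ function $H:\T\times T^*M\to\R$ is \emph{Tonelli} if $\partial_{pp}H>0$, if $H$ is superlinear in $p$, and if its flow is complete. With $L$ its Legendre transform, we set
\[
h(x,y)=\alpha_0+\inf_\gamma\int_0^1L(t,\gamma,\dot\gamma)\,dt,\qquad \LO v(y)=\inf_{x\in M}\{v(x)+h(x,y)\},
\]
where $\gamma$ runs over absolutely continuous curves from $x$ to $y$.
\end{defi}

The operator $\LO$ preserves order, commutes with infima and with the addition of constants, and does not increase the uniform distance. We also use the following known facts.

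\begin{prop}[\cite{Ber,ChaR}]\label{LOfacts}
\begin{enumerate}
\item The infimum defining $h$ is attained. The function $h$ is Lipschitz and locally semiconcave with a linear modulus.
\item If $v$ is recurrent, the closure $\omega(v)$ of its forward orbit is compact, and $\LO$ restricts to a bijective isometry of $\omega(v)$.
\end{enumerate}
\end{prop}

To a smooth function $S$ on $\R\times M$ we attach a vector field and a potential,
\[
X_S(t,x)=\partial_pH(t,x,\partial_xS),\qquad V_S(t,x)=-\partial_tS-H(t,x,\partial_xS).
\]
We write $f^S_t$ for the flow of $X_S$ from time $0$ to time $t$. If $S$ is $1$-periodic in time, then $f^S_{t+1}=f^S_t\circ f^S_1$, and $S$ solves \eqref{HJV} with $V=V_S$.

\begin{lem}\label{Classical}
Let $u$ be a bounded $C^2$ solution of \eqref{HJV} on $\R\times M$. Then $H+V$ has critical value $0$, and its Lax-Oleinik operator sends $u(n,\cdot)$ to $u(n+1,\cdot)$ for all $n\in\Z$.
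\end{lem}

\begin{proof}
Along any curve, Fenchel's inequality gives $\frac d{dt}u(t,\gamma)\le L(t,\gamma,\dot\gamma)-V(t,\gamma)$, with equality exactly when $\dot\gamma=X_u(t,\gamma)$. An integral curve of $X_u$ ends at each point of $M$. This gives the Lax-Oleinik formula with constant $0$, and boundedness identifies this constant as the critical value.
\end{proof}

\subsection{Non-Quasianalytic Classes}

Until the end of Section \ref{SecConstruction}, $\C$ is as in Theorem \ref{Main}. A smooth map between open subsets of Banach spaces is of class $\C^{(m)}$ if each point has a neighbourhood $K$ on which \eqref{seminorm} holds for all $r>0$.

\begin{prop}\label{Classes}
\begin{enumerate}
\item The class $\C$ contains the analytic maps. It contains cut-off functions equal to $1$ near a given compact set and supported in a given neighbourhood. It is stable under products, derivatives, and integration in one variable over a compact interval.
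\item For maps between Banach spaces, $\C$ is stable under composition and local inversion. The solution of an ordinary differential equation with right-hand side in $\C$ is of class $\C$ jointly in time, initial condition and parameters.
\end{enumerate}
\end{prop}

The first item is classical \cite{Kom}. For the second, which goes back to Komatsu and Yamanaka, see \cite[Sections 3 and 4]{RS}.

Fix a finite analytic atlas. For $g$ on $\R\times M$, let $\|g\|_j$ be the $C^j$ norm if $\C=C^\infty$, and the quantity \eqref{seminorm} with $r=1/j$ otherwise. Suprema are taken over all times. These norms increase with $j$ and are finite on time-periodic functions of class $\C$. A series of such functions with $\|g_n\|_n\le2^{-n}$ converges in every norm, to a function of class $\C$. If $g_\alpha(t,x)$ is of class $\C$ in $(\alpha,t,x)$, with a period independent of $\alpha$, then $\|g_\alpha-g_0\|_j=O(\alpha)$.

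Let $N=\R^d/2\pi\Z^d$, fix an integer $s>d/2+1$, and let $W^{s,2}$ denote the Sobolev space.

\begin{lem}\label{Nemytskii}
Let $F(a,y,z)$ be of class $\C$, where $a$ ranges over an open subset of a Euclidean space, $y\in N$ and $z\in\R^n$. Then $(a,\zeta)\mapsto F(a,\cdot,\zeta(\cdot))$, for $\zeta\in W^{s,2}(N,\R^n)$, is of class $\C$ with values in $W^{s,2}(N)$.
\end{lem}

\begin{proof}
The space $W^{s,2}(N)$ is a Banach algebra. For $\zeta$ in a bounded set we have $\|g(\cdot,\zeta)\|_{W^{s,2}}\le c\|g\|_{C^s}$, the last norm being taken on a fixed compact set. By Taylor's formula the map is therefore smooth, and its $k$-th derivative is given by $D^k_{(a,z)}F(a,\cdot,\zeta)$. Locally, this derivative has norm at most $c_1^{k+1}\|F\|_{C^{k+s}}$. The result follows because $(k+s)!\,m_{k+s}\le c_2^{k+1}k!\,m_k$.
\end{proof}

\section{Prescribing the Dynamics on an Invariant Graph}\label{SecControl}

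Fix $H$ of class $\C$. After shrinking $U$, we identify it with a ball centred at $0\in\R^d$. We write $B_r$ for the open ball of radius $r$ about $0$, and $\mathrm{Sym}$ for the space of symmetric $d\times d$ matrices. By the \emph{reversible case} we mean that $H$ satisfies the additional hypotheses of Theorem \ref{Main}.

\subsection{A Reference Solution}

As in Coron's return method \cite{Cor}, we first find a loop around which the linearized problem is controllable.

\begin{lem}\label{Reference}
There is $S\in\C(\T\times M)$, supported in $\T\times U$, with $X_S(t,0)=0$ for all $t$ and with the following properties. Put
\[
\Phi(t)=Df^S_t(0),\qquad \Gamma(t)=\partial_{pp}H(t,0,\partial_xS(t,0)),\qquad A(t)=\Phi(t)^{-1}\Gamma(t)\Phi(t)^{-T}.
\]
Then $\Phi(1)=I$, and the matrices $A(t)$, $0<t<1$, span $\mathrm{Sym}$. In the reversible case, $S$ can be chosen arbitrarily small in $\C$ and such that $f_1^S=\id$.
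\end{lem}

\begin{proof}
Let $p_0(t)$ be the minimum point of $H(t,0,\cdot)$. We take for $S$ the product of $p_0(t)\cdot x+\frac12x^TQ(t)x$ with a fixed cut-off function of $x$, where $Q:\T\to\mathrm{Sym}$ is to be chosen. Then $X_S(t,0)=0$ and $\dot\Phi=(\Lambda+\Gamma Q)\Phi$, where $\Lambda(t)=\partial_x\partial_pH(t,0,p_0(t))$. Neither $\Lambda$ nor $\Gamma$ depends on $Q$. The matrix $\Psi=\Gamma^{-1/2}\Phi$ satisfies
\[
\dot\Psi\Psi^{-1}=\Big(\tfrac d{dt}\Gamma^{-1/2}\Big)\Gamma^{1/2}+\Gamma^{-1/2}\Lambda\Gamma^{1/2}+\Gamma^{1/2}Q\Gamma^{1/2}.
\]
The skew-symmetric part $\Xi(t)$ of the right-hand side is fixed, while the symmetric part can be any periodic function of class $\C$.

Let $O(t)\in SO(d)$ solve $\dot O=\Xi O$, $O(0)=I$. On $[0,1]$ choose the symmetric part to be $O\Sigma O^{-1}$, with $\Sigma:[0,1]\to\mathrm{Sym}$ supported in $(0,1)$. Then $\Psi=O\Theta\Psi(0)$, where $\dot\Theta=\Sigma\Theta$ and $\Theta(0)=I$. Hence
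\[
A=\Gamma(0)^{1/2}\,\Theta^{-1}\Theta^{-T}\,\Gamma(0)^{1/2},\qquad \Phi(1)=I\iff\Theta(1)=O(1)^{-1}.
\]
Take $\Sigma=\sum_i\beta_i(t)\Sigma_i$, where the $\beta_i$ are bump functions of integral $1$ with successive disjoint supports. The $i$-th term multiplies $\Theta$ on the left by $e^{\Sigma_i}$.

Let $E_1,\dots,E_n$ be a basis of $\mathrm{Sym}$. For small $\kappa>0$, the matrices $I,e^{-2\kappa E_1},\dots,e^{-2\kappa E_n}$ span $\mathrm{Sym}$. We begin the list $(\Sigma_i)$ with $\kappa E_1,-\kappa E_1,\dots,\kappa E_n,-\kappa E_n$. This gives the spanning property and brings $\Theta$ back to $I$. Every real matrix with positive determinant is a finite product of symmetric positive definite matrices \cite{Bal}. So we can end the list in such a way that $\Theta(1)=O(1)^{-1}$.

In the reversible case, $p_0=0$, $\Lambda=0$, $\Gamma$ is constant and $O=I$. We place the terms $\pm\kappa E_i$ in $(0,\frac12)$ and extend by $\Sigma(1-t)=-\Sigma(t)$. Then $S(1-t,x)=-S(t,x)$, and so $X_S(1-t,x)=-X_S(t,x)$. It follows that $f^S_{1-t}=f^S_t$, and $f^S_1=\id$. Finally, $S$ is proportional to $\kappa$.
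\end{proof}

\subsection{Exact Local Controllability}

\begin{prop}\label{Control}
Let $S$ be given by Lemma \ref{Reference}. There are $\ell,\delta>0$ with the following property. Let $\eta_\alpha:\R^d\to\R^d$, for $\alpha$ in an open interval, be of class $\C$ in $(\alpha,y)$, supported in $B_3$, and such that $\|\eta_\alpha\|_{C^s}<\delta$. Then there are functions $S_\alpha$, supported in $\T\times U$ and of class $\C$ in $(\alpha,t,x)$, such that
\[
f_1^{S_\alpha}(\ell y)=\ell\big(y+\eta_\alpha(y)\big)\qquad\text{for all }y\in B_2 .
\]
If $f_1^S=\id$, we can also arrange that $S_\alpha=S$ whenever $\eta_\alpha=0$.
\end{prop}

The proof is written in Lagrangian coordinates, where no derivative is lost, as in Ebin and Marsden's treatment of the Euler equation \cite{EM}. The bilinear estimate of Step 2 is the one used for the Weber formula in \cite{PR}. Step 4 is Angenent's parameter trick \cite{Ang}.

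\begin{proof}
\emph{Step 1. Rescaling.} The matrix $\Phi$ is $1$-periodic. For small $\ell\ne0$ we use the coordinates $x=\ell\Phi(t)y$. If $\psi(t,y)$ is $1$-periodic in $t$ and supported in $B_3$, the characteristics of $S+\ell^2\psi$ solve $\dot y=F(\ell,t,y,\nabla\psi(t,y))$, where
\[
F(\ell,t,y,P)=\ell^{-1}\Phi^{-1}\partial_pH\big(t,\ \ell\Phi y,\ \partial_xS(t,\ell\Phi y)+\ell\Phi^{-T}P\big)-\Phi^{-1}\dot\Phi y .
\]
Since $X_S(t,0)=0$, Taylor's formula with integral remainder extends $F$ to $\ell=0$ in the class $\C$. The equation for $\Phi$ gives $F(0,t,y,P)=A(t)P$.

Fix $\chi\in\C$ supported in $B_3$ and equal to $1$ on $B_{5/2}$. Viewing $B_3$ as a subset of $N$, define for $y\in N$
\[
\tilde F(\ell,t,y,P)=A(t)P+\chi(y)\big(F(\ell,t,y,P)-A(t)P\big).
\]

\emph{Step 2. Closed forms.} Let $E=W^{s,2}(N,\R^d)$. Let $\Pi$ be the Fourier multiplier whose symbol $\Pi_k$ is the orthogonal projection onto $k^\perp$ for $k\neq0$, with $\Pi_0=0$. Thus $\Pi w=0$ if and only if the form $w\cdot dy$ is closed. We claim that
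\[
\mathcal B(\xi,P)=\Pi\big((D\xi)^TP\big)
\]
is a bounded bilinear map $E\times E\to E$. Its $k$-th Fourier coefficient is $i\sum_{a+b=k}(\hat\xi_a\cdot\hat P_b)\Pi_ka$. Since $\Pi_ka=-\Pi_kb$, we have $|\Pi_ka|\le\min(|a|,|b|)$. With $\langle k\rangle=1+|k|$, this gives
\[
\langle k\rangle^s|\Pi_ka|\le2^s\big(\langle a\rangle^s|b|+|a|\langle b\rangle^s\big).
\]
The claim follows from Young's inequality, because $\sum_a|a||\hat\xi_a|\le c\|\xi\|_E$ for $s>d/2+1$.

For small $\xi\in E$, the operator $I+\mathcal B(\xi,\cdot)$ is therefore invertible, and its inverse is analytic in $\xi$. Suppose that $\Pi w=0$ and $P=(I+\mathcal B(\xi,\cdot))^{-1}w$. Applying $\Pi$ to the identity $P+\mathcal B(\xi,P)=w$ gives $\Pi(P+(D\xi)^TP)=0$. In other words,
\begin{equation}\label{closed}
P\cdot d\phi\ \text{ is closed, where }\phi=\id+\xi .
\end{equation}

\emph{Step 3. The endpoint map.} Choose $\beta\ge0$ of class $\C$, supported in $(0,1)$, such that the matrices $A(t)$ with $\beta(t)>0$ span $\mathrm{Sym}$. For $Y\in E$ and $\tau\in\R^d$, consider the ordinary differential equation in $E$
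\begin{equation}\label{ODE}
\dot\xi=\tilde F(\ell,t,\id+\tau+\xi,P),\qquad P=\big(I+\mathcal B(\xi,\cdot)\big)^{-1}\big[\beta(t)(I-\Pi)A(t)Y\big],\qquad \xi(0)=0 .
\end{equation}
By Lemma \ref{Nemytskii}, its right-hand side is of class $\C$ in $(t,\xi,\tau,\ell,Y)$. For $\ell=0$ and $Y=0$ the solution is zero. So for small $(\tau,\ell,Y)$ the solution $\xi(t;\tau,\ell,Y)$ exists on a neighbourhood of $[0,1]$, is of class $\C$, and satisfies $\|\xi(t)\|_{C^1}<\frac12$.

At $(\tau,\ell,Y)=0$, the derivative of $\xi(1)$ with respect to $Y$ is the Fourier multiplier
\[
\mathcal G=\int_0^1\beta(t)A(t)(I-\Pi)A(t)\,dt .
\]
At frequency $0$ its symbol is $\int\beta A^2\,dt>0$. At frequency $k\ne0$, with $e=k/|k|$, its symbol is the matrix of the quadratic form
\[
v\mapsto\int_0^1\beta(t)\,\big(v^TA(t)e\big)^2dt .
\]
If this form vanishes at $v$, then $v^T\Sigma e=0$ for all $\Sigma\in\mathrm{Sym}$, and so $v=0$. By compactness of the unit sphere, the symbols are uniformly positive definite. Hence $\mathcal G$ is an isomorphism of $E$.

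The implicit function theorem gives $\delta_0,\delta_1>0$ such that, for $|\tau|,|\ell|,\|\eta\|_E<\delta_0$, the equation $\xi(1;\tau,\ell,Y)=\eta$ has a unique solution $Y=\mathcal Y(\tau,\ell,\eta)$ with $\|Y\|_E<\delta_1$. The map $\mathcal Y$ is of class $\C$.

Let $\eta^*=\xi(1;0,\ell,0)$. Then $\id+\eta^*$ is the time-one map of the vector field $\tilde F(\ell,t,\cdot,0)$, so $\eta^*\in\C$. Also $\eta^*\to0$ in $E$ as $\ell\to0$. If $f^S_1=\id$, then $\eta^*=0$ on $B_2$, because trajectories from $B_2$ stay in $B_{5/2}$. In that case put $\tilde\eta_\alpha=\eta_\alpha+\eta^*$, and otherwise put $\tilde\eta_\alpha=\eta_\alpha$. Fix $\ell,\delta>0$ so small that $\ell<\delta_0$ and $\|\tilde\eta_\alpha\|_E<\delta_0$. Let $\xi_\alpha,P_\alpha$ be given by \eqref{ODE} with $\tau=0$ and $Y=\mathcal Y(0,\ell,\tilde\eta_\alpha)$.

\emph{Step 4. Regularity.} The translation $T_\tau\xi=\xi(\cdot+\tau)$ is an isometry of $E$ and commutes with $\Pi$, $\mathcal B$ and $A(t)$. Uniqueness for \eqref{ODE} gives $T_\tau\xi(t;0,\ell,Y)=\xi(t;\tau,\ell,T_\tau Y)$. Uniqueness of $\mathcal Y$ then gives $T_\tau\mathcal Y(0,\ell,\eta)=\mathcal Y(\tau,\ell,T_\tau\eta)$ for small $\tau$. Therefore
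\[
\xi_\alpha(t)(y+\tau)=\xi\big(t;\tau,\ell,\mathcal Y(\tau,\ell,T_\tau\tilde\eta_\alpha)\big)(y).
\]
By Lemma \ref{Nemytskii}, the map $(\alpha,\tau)\mapsto T_\tau\tilde\eta_\alpha\in E$ is of class $\C$. Evaluation at a fixed $y$ is a bounded linear map on $E$. So the right-hand side is of class $\C$ in $(\alpha,t,\tau)$. This proves that $\xi_\alpha(t)(y)$ is of class $\C$ in $(\alpha,t,y)$. The same argument applies to $P_\alpha$.

\emph{Step 5. Conclusion.} The maps $\phi_t=\id+\xi_\alpha(t)$ are diffeomorphisms of $N$. Put $\theta(t,\cdot)=P_\alpha(t)\circ\phi_t^{-1}$. This field is of class $\C$ in $(\alpha,t,y)$ and vanishes for $t$ near $0$ and $1$. By \eqref{closed}, $\theta\cdot dy$ is closed. Define
\[
\psi_\alpha(t,y)=\chi(y)\int_0^1\theta(t,ry)\cdot y\,dr,
\]
extend it periodically in $t$, and set $S_\alpha=S+\ell^2\psi_\alpha$. On $B_{5/2}$ we have $\nabla\psi_\alpha=\theta$ and $\tilde F=F$. For $y\in B_2$ the curve $\phi_t(y)$ stays in $B_{5/2}$, so by \eqref{ODE} it is a characteristic of $S_\alpha$. It ends at $y+\eta_\alpha(y)$, and $\Phi(0)=\Phi(1)=I$. This is the required identity.

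If $f_1^S=\id$ and $\eta_\alpha=0$, then $\tilde\eta_\alpha=\eta^*$. Hence $Y=0$ and $S_\alpha=S$.
\end{proof}

\section{Construction of the Recurrent Solution}\label{SecConstruction}

\subsection{Infinitely Many Periodic Balls}

\begin{prop}\label{Balls}
There are $S_\infty\in\C(\T\times M)$, an increasing sequence of integers $q_n\geq2$, and closed balls $D_n\subset U$ such that $f=f_1^{S_\infty}$ has the following properties.
\begin{enumerate}
\item $f^{q_n}=\id$ on $D_n$.
\item The sets $f^j(D_n)$, for $n\ge1$ and $0\le j<q_n$, are pairwise disjoint.
\end{enumerate}
The function $S_\infty$ vanishes outside $\T\times U$. In the reversible case it can be arbitrarily small.
\end{prop}

\begin{proof}
Let $R_\alpha$ be the rotation by the angle $2\pi\alpha$ in the first two coordinates. For small $|\alpha|$, apply Proposition \ref{Control} to $\eta_\alpha(y)=\chi(y)(R_\alpha y-y)$. We obtain $f_1^{S_\alpha}=R_\alpha$ on $B_{2\ell}$.

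In particular, $(t,x)\mapsto(t,f_t^{S_0}(x))$ is an embedding of $\T\times B_{2\ell}$ in $\T\times M$. Let $K_n$ be the image of $\T\times\{|x|=\ell/n\}$. Choose functions $\chi_n\in\C(\T\times M)$ with pairwise disjoint supports and equal to $1$ near $K_n$.

By continuity of flows, there is a thin shell $A_n$ about $\{|x|=\ell/n\}$ with the following property: for all small $\alpha$, the characteristics of $S_\alpha$ starting in $A_n$ stay in the interior of $\{\chi_n=1\}$ for $0\le t\le1$. Choose $q_n$ increasing and so large that this holds for $\alpha=1/q_n$, and that $\|\chi_n(S_{1/q_n}-S_0)\|_n\le2^{-n}$. Put
\[
S_\infty=S_0+\sum_{n\ge1}\chi_n\,(S_{1/q_n}-S_0).
\]
Then $f=R_{1/q_n}$ on $A_n$, and the shells $A_n$ are disjoint. It suffices to take for $D_n$ a small ball centred at $(\ell/n,0,\dots,0)$.

The sum can be made arbitrarily small by increasing the $q_n$. In the reversible case $S_0=S$ is small as well.
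\end{proof}

\subsection{A Second Solution over a Periodic Ball}

We now change the periodic solution slightly over a periodic ball, so that a second solution with the same potential branches off from it.

\begin{prop}\label{Second}
Let $S\in\C(\T\times M)$, and let $D\subset U$ be a closed ball with centre $z$ on which $f_q^S=\id$. Set $\mathcal D=\{(t,f^S_t(x)):t\in\R,\ x\in D\}$. For small $|\varepsilon|$ there are $q$-periodic functions $\sigma_\varepsilon$ and $G_\varepsilon$, supported in $\mathcal D$ and of class $\C$ in $(\varepsilon,t,x)$, such that $\sigma_0=G_0=0$, $G_\varepsilon(0,z)=\varepsilon$ and
\begin{equation}\label{twosheets}
\partial_tG_\varepsilon+H\big(t,x,\partial_x(S+\sigma_\varepsilon+G_\varepsilon)\big)=H\big(t,x,\partial_x(S+\sigma_\varepsilon)\big).
\end{equation}
\end{prop}

\begin{proof}
Let $4r$ be the radius of $D$, and define $\rho$ on $\mathcal D$ by $\rho(t,f_t^S(x))=|x-z|/r$. This function is $q$-periodic. On $\{0<\rho<4\}$ it is of class $\C$, with $\partial_x\rho\ne0$ and
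\begin{equation}\label{transport}
\partial_t\rho+\partial_pH(t,x,\partial_xS)\cdot\partial_x\rho=0 .
\end{equation}
Choose $g\in\C(\R)$ equal to $1$ on $(-\infty,\frac32]$ and to $0$ on $[\frac52,\infty)$. Put $G_\varepsilon=\varepsilon g(\rho)$, extended by zero. Over $\{0<\rho<4\}$ define
\[
\mathcal E(\varepsilon,t,x,p)=\int_0^1\Big[\partial_pH\big(t,x,\partial_xS+p+\lambda\varepsilon g'(\rho)\partial_x\rho\big)-\partial_pH(t,x,\partial_xS)\Big]\cdot\partial_x\rho\ d\lambda .
\]
By \eqref{transport}, the difference of the two sides of \eqref{twosheets} equals $\varepsilon g'(\rho)\,\mathcal E(\varepsilon,t,x,\partial_x\sigma_\varepsilon)$ on this set. So it suffices to solve
\begin{equation}\label{firstorder}
\mathcal E(\varepsilon,t,x,\partial_x\sigma_\varepsilon)=0\quad\text{on }\{1\le\rho\le3\}.
\end{equation}
One then multiplies $\sigma_\varepsilon$ by a cut-off function of $\rho$ that is supported in $(1,3)$ and equal to $1$ near $[\frac32,\frac52]$.

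Equation \eqref{firstorder} is of first order in $x$, with parameters $\varepsilon$ and $t\in\R/q\Z$. We have $\mathcal E(0,t,x,0)=0$, and
\[
W:=\partial_p\mathcal E(0,t,x,0)=\partial_{pp}H(t,x,\partial_xS)\,\partial_x\rho\quad\text{satisfies}\quad \partial_x\rho\cdot W>0 .
\]
We use the method of characteristics with $\sigma_\varepsilon=0$ on $\{\rho=2\}$. At each point of this hypersurface, the implicit function theorem gives a unique small multiple $p$ of $\partial_x\rho$ with $\mathcal E=0$. Move these covectors by the Hamiltonian flow of $\mathcal E(\varepsilon,t,\cdot,\cdot)$.

For $\varepsilon=0$ they stay in the zero section and follow $W$. Since $\rho$ increases along $W$, these orbits sweep out $\{\frac12\le\rho\le\frac72\}$ diffeomorphically and in bounded time. By compactness, for small $\varepsilon$ the swept submanifold is still a graph over $\{1\le\rho\le3\}$. It is Lagrangian and contained in $\{\mathcal E=0\}$. It is also exact, since the Liouville form vanishes on the initial submanifold, onto which it retracts.

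Its primitive vanishing on $\{\rho=2\}$ solves \eqref{firstorder}. This primitive is $q$-periodic and is zero for $\varepsilon=0$. By Proposition \ref{Classes} it is of class $\C$ in $(\varepsilon,t,x)$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Apply Proposition \ref{Second} to $S_\infty$ and to each ball $D_n$, with centre $z_n$ and tube $\mathcal D_n$. Choose $\varepsilon_n>0$ so small that the resulting functions $\sigma_n,G_n$ satisfy $q_n\|\sigma_n\|_n+\|G_n\|_n\le2^{-n}$. Define
\[
\bar S(t,x)=S_\infty(t,x)+\sum_{n\ge1}\sum_{j=0}^{q_n-1}\sigma_n(t+j,x),\qquad V=V_{\bar S},\qquad u=\bar S+\sum_{n\ge1}G_n .
\]
These functions are of class $\C$. The function $u$ is bounded, and $\bar S$ and $V$ are $1$-periodic.

\paragraph{The equation.} At time $t$, the term $\sigma_n(t+j,\cdot)$ is supported in $f_t^{S_\infty}(f^j(D_n))$, and these sets are pairwise disjoint. The series can be differentiated term by term. At a point of $\mathcal D_n$, the first derivatives of $\bar S$ are thus those of $S_\infty+\sigma_n$, and the first derivatives of $u$ are those of $S_\infty+\sigma_n+G_n$. So \eqref{twosheets} says that $V_u=V_{\bar S}$ there. Outside the tubes, $u$ and $\bar S$ have the same first derivatives. Hence $u$ solves \eqref{HJV} everywhere. By Lemma \ref{Classical}, the functions $u(n,\cdot)$ form an orbit of the Lax-Oleinik operator of $H+V$.

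\paragraph{Recurrence.} If $q_n\le k$, then $q_n$ divides $k!$. For every $j$ we get
\[
\|u(\cdot+k!,\cdot)-u\|_j\le2\sum_{n:\,q_n>k}\|G_n\|_j\longrightarrow0\qquad(k\to\infty).
\]

\paragraph{Non-periodicity.} Given $q\ge1$, choose $n$ with $q_n>q$. The point $z_n$ does not lie in $f^q(D_{n'})$ for any $n'$. Therefore $u(q,z_n)=\bar S(0,z_n)$, whereas $u(0,z_n)=\bar S(0,z_n)+\varepsilon_n$.

\paragraph{The reversible case.} Here $\partial_pH(x,0)=0$, so the flow of $X_{S_\infty}$ fixes $M\setminus U$ and the tubes lie in $\R\times U$. Thus $\bar S$ vanishes outside $\T\times U$. It is as small as we like, by the choice of $S_\infty$ and of the $\varepsilon_n$. Since $H(x,0)=0$, the potential $V_{\bar S}$ has the same two properties. \qed

\begin{rem}
For $q\ge1$, the function $u(q,\cdot)-u(0,\cdot)$ vanishes somewhere and is not identically zero. So the graph of $\partial_xu(0,\cdot)$ is a Lagrangian submanifold that is not periodic under the flow of $H+V$, although it is recurrent in the $C^\infty$ topology.
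\end{rem}

\section{Periodicity of Quasianalytic Recurrent Solutions}\label{SecRigid}

In this section $H$ is a $C^2$ Tonelli Hamiltonian, $v$ is recurrent and $\Omega=\omega(v)$. For $z\in\Omega$ and $n\in\Z$ we write $z_n=\LO^nz$, which is defined by Proposition \ref{LOfacts}. Fix $n_k\to\infty$ with $v_{n_k}\to v$. Since $\LO$ is an isometry of $\Omega$ and the orbit of $v$ is dense, $z_{\pm n_k}\to z$ for every $z\in\Omega$.

\subsection{A Common Calibrated Set}

\begin{defi}
A sequence $(x_n)_{n\in\Z}$ in $M$ is \emph{$\Omega$-calibrated} if
\begin{equation}\label{calib}
\LO z(x_{n+1})=z(x_n)+h(x_n,x_{n+1})\qquad\text{for all }z\in\Omega,\ n\in\Z .
\end{equation}
We denote by $K$ the set of all terms of such sequences.
\end{defi}

The next lemma is a form of the calibration and uniqueness theorem of Bernard and Roquejoffre \cite{BR}; see also \cite{ChaR}. We include a short proof.

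\begin{lem}\label{Uniqueness}
For $z,z'\in\Omega$, the function $z'-z$ attains its maximum on $K$. At every point of $K$ it is differentiable, with zero differential.
\end{lem}

\begin{proof}
The sequence $\max(z'_n-z_n)$ is non-increasing in $n$. It tends to its value at $n=0$ along both $n_k$ and $-n_k$, so it is a constant $c$. Choose $y_0$ with $(z'-z)(y_0)=c$, and then points $y_n$, $n<0$, with
\[
z_{n+1}(y_{n+1})=z_n(y_n)+h(y_n,y_{n+1}).
\]
For each $\zeta\in\Omega$, the sequence $(\zeta_n-z_n)(y_n)$ is then non-increasing and bounded. It has a limit $a(\zeta)$ as $n\to-\infty$, and $a(z')=c$.

After extraction, $y_{n-n_k}\to x_n$ for every $n\in\Z$. In the limit,
\[
z_{n+1}(x_{n+1})=z_n(x_n)+h(x_n,x_{n+1}),\qquad(\zeta_n-z_n)(x_n)=a(\zeta).
\]
Hence $\zeta_{n+1}(x_{n+1})=\zeta_n(x_n)+h(x_n,x_{n+1})$. As $\zeta_n$ ranges over all of $\Omega$, the sequence $(x_n)$ is $\Omega$-calibrated. Also $(z'-z)(x_0)=c$, which proves the first assertion.

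Now let $(x_n)$ be any $\Omega$-calibrated sequence. For $\zeta\in\Omega$ and $x\in M$, the definition of $\LO$ and \eqref{calib} give
\[
h(x_0,x_1)-h(x,x_1)\le\zeta(x)-\zeta(x_0)\le h(x_{-1},x)-h(x_{-1},x_0).
\]
With $\kappa(x)=h(x_{-1},x)+h(x,x_1)$, it follows that
\[
|(z'-z)(x)-(z'-z)(x_0)|\le\kappa(x)-\kappa(x_0).
\]
The function $\kappa$ is locally semiconcave and has a minimum at $x_0$. So the right-hand side is $O(|x-x_0|^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{Rigid}}

Critical values of differences of solutions have been used to study static classes in \cite{Sor,FFR}. Here they control the period.

\begin{prop}\label{Finite}
If $w=\LO v-v$ has finitely many critical values, then $v$ is periodic.
\end{prop}

\begin{proof}
Put $w_n=v_{n+1}-v_n$, and let $(x_j)$ be $\Omega$-calibrated. Subtracting the identities \eqref{calib} for $v_{n+1}$ and $v_n$ gives $w_{n+1}(x_{j+1})=w_n(x_j)$. Thus $w_n(x_j)=w(x_{j-n})$, which is a critical value of $w$ by Lemma \ref{Uniqueness}.

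Let $\delta>0$ be smaller than the distance between any two distinct critical values of $w$. Choose $q\ge1$ with $\|v_q-v\|_\infty<\delta/2$. Since $\LO$ is an isometry, $\|w_{n+q}-w_n\|_\infty<\delta$ for all $n$. Therefore $w_{n+q}=w_n$ on $K$. For $x\in K$, the increment
\[
v_{(j+1)q}(x)-v_{jq}(x)=\sum_{i=0}^{q-1}w_{jq+i}(x)
\]
is then independent of $j$. It is zero because the orbit of $v$ is bounded. So $v_q=v$ on $K$. Lemma \ref{Uniqueness}, applied to $v_q-v$ and to $v-v_q$, gives $v_q=v$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rigid}]
Rolin, Speissegger and Wilkie \cite{RSW} proved that, for a quasianalytic weight sequence $m$, the restrictions to compact cubes of functions of class $\C^{\{m\}}$ generate an o-minimal expansion of the real field. Cover $M$ by finitely many coordinate cubes. The set of critical values of $w=\LO v-v$ is definable in this structure, so it is a finite union of points and intervals. It has measure zero by Sard's theorem, and hence is finite. Proposition \ref{Finite} applies.
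\end{proof}

\section{Real-Analytic Potentials}\label{SecAnalytic}

Let $H$ be as in Theorem \ref{Analytic}. We replace periodic balls by periodic sinks, which can survive analytic approximation.

\subsection{Infinitely Many Sinks}

We use the theorem of Newhouse and Robinson \cite{New,Rob}. \emph{Suppose that a $C^3$ one-parameter family of surface diffeomorphisms unfolds generically a quadratic homoclinic tangency of a saddle whose Jacobian has modulus less than one. Then, for some parameters arbitrarily close to that of the tangency, there are infinitely many hyperbolic periodic sinks.}

\begin{lem}\label{Sinks}
There is a real-analytic $S$ on $\T\times M$ such that $f_1^S$ has hyperbolic periodic sinks of arbitrarily large minimal period. On a flat torus, $S$ can be a trigonometric polynomial.
\end{lem}

\begin{proof}
Let $\Sigma=B_2$ if $d=2$, and let $\Sigma$ be the unit sphere of $\R^3\times\{0\}$ if $d\ge3$. Choose a smooth vector field supported in $B_2$ and tangent to $\Sigma$, whose restriction to $\Sigma$ has a saddle of negative divergence with a homoclinic loop. If $d\ge3$, take it so strongly contracting in the normal directions that $\Sigma$ is $4$-normally hyperbolic.

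Take its flow for a short time. Compose it with a family of diffeomorphisms close to the identity that preserve $\Sigma$ and are supported near one point of the loop, and that bend the unstable curve into a parabola moving across the stable curve. We obtain maps $\id+\eta_\alpha$, with $\|\eta_\alpha\|_{C^s}$ as small as we like, whose restrictions to $\Sigma$ satisfy the hypothesis of the Newhouse-Robinson theorem.

Proposition \ref{Control}, with $\C=C^\infty$, realizes this family by functions $S_\alpha$. On a compact parameter interval, approximate $S_\alpha(t,x)$ in the $C^5$ topology by a real-analytic function of $(\alpha,t,x)$. On a flat torus, use a trigonometric polynomial in $(t,x)$. If $d\ge3$, the attracting surface persists, as a $C^3$ family in $\alpha$, by normal hyperbolicity \cite{HPS}. A generic unfolding of a quadratic tangency also persists.

So for some $\alpha$ the time-one map $f$ has infinitely many hyperbolic sinks in the surface, and these are sinks in $M$. Since $f$ is analytic and $M$ is compact, each $f^q$ has finitely many isolated fixed points. The periods are therefore unbounded.
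\end{proof}

\subsection{Proof of Theorem \ref{Analytic}}

Take $S$ from Lemma \ref{Sinks}, and put $V=V_S$ and $f=f_1^S$. The potential $V$ is analytic, and it is a trigonometric polynomial in the case of $\frac12|p|^2$ on a flat torus. Let $h$ be the kernel of $H+V$. By the proof of Lemma \ref{Classical}, the function
\[
\kappa(x,y)=h(x,y)+S(0,x)-S(0,y)
\]
is non-negative, and vanishes exactly when $y=f(x)$. After subtracting $S(0,\cdot)$ from all functions, we may assume that $\LO$ has kernel $\kappa$. Then $\LO0=0$. Let $\kappa^n$ be the kernel of $\LO^n$.

As in \cite{Cha}, we use the periodic barriers of \cite{FM}. For a sink $z$ of minimal period $q\ge2$, put
\[
b_z=\lim_{j\to\infty}\kappa^{jq}(z,\cdot).
\]
The sequence is non-increasing and equi-Lipschitz, so the limit is uniform, and $b_z(z)=0$. Following the orbit of $z$ costs nothing, so
\[
\kappa^{(j+1)q}(f(z),\cdot)\le\kappa^{jq+1}(z,\cdot)\le\kappa^{jq}(f(z),\cdot).
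\]
This gives $\LO b_z=b_{f(z)}$.

Moreover, $b_z(x)>0$ for $x\ne z$. Indeed, choose an open neighbourhood $B$ of $z$ with $x\notin B$ and $f^q(\overline B)\subset B$. By compactness, $\kappa^q$ has a positive lower bound on $\overline B\times(M\setminus B)$. Any chain from $z$ to $x$ in steps of duration $q$ has a step from $B$ to its complement.

Choose sinks $z_n$ with strictly increasing minimal periods $q_n\geq2$. Choose $0<c_n<1/n$ smaller than $b_{f^j(z_n)}(z_n)$ for $0<j<q_n$, and smaller than all the functions $b_{f^j(z_n)}$ on the compact complement of the basin of the orbit of $z_n$. Define the Lipschitz function
\[
v=\inf_n\min\{0,\ b_{z_n}-c_n\},\qquad\text{so that}\qquad \LO^jv=\inf_n\min\{0,\ b_{f^j(z_n)}-c_n\}.
\]
Then $\|\LO^{k!}v-v\|_\infty\le\sup\{c_n:q_n>k\}\to0$, so $v$ is recurrent. The basins are disjoint, so $\LO^jv(z_n)$ equals $-c_n$ if $q_n$ divides $j$, and $0$ otherwise. Hence $v$ is not periodic. \qed

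\addcontentsline{toc}{section}{References}
\begin{thebibliography}{Cha25b}

\bibitem[AC09]{AC} A.~Agrachev and M.~Caponigro. Controllability on the group of diffeomorphisms. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 2503--2509.

\bibitem[AG26a]{AG1} M.~Abdelgalil and T.~T. Georgiou. The holonomy of optimal mass transport: the smooth case. arXiv:2608.15585.

\bibitem[AG26b]{AG2} M.~Abdelgalil and T.~T. Georgiou. A Ballantine-type factorization of diffeomorphisms. arXiv:2609.06180.

\bibitem[Ang90]{Ang} S.~Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem[Bal68]{Bal} C.~S. Ballantine. Products of positive definite matrices. III. \emph{J. Algebra} 10 (1968), 174--182.

\bibitem[Ber08]{Ber} P.~Bernard. The dynamics of pseudographs in convex Hamiltonian systems. \emph{J. Amer. Math. Soc.} 21 (2008), 615--669.

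\bibitem[BR04]{BR} P.~Bernard and J.-M. Roquejoffre. Convergence to time-periodic solutions in time-periodic Hamilton-Jacobi equations on the circle. \emph{Comm. Partial Differential Equations} 29 (2004), 457--469.

\bibitem[Cha25a]{ChaR} S.~Charfi. Representation of global viscosity solutions for Tonelli Hamiltonians. arXiv:2503.16035.

\bibitem[Cha25b]{Cha} S.~Charfi. A smooth, recurrent, non-periodic viscosity solution of the Hamilton-Jacobi equation. arXiv:2505.08700.

\bibitem[Cha25c]{ChaB} S.~Charfi. A multidimensional Birkhoff theorem for recurrent Lagrangian submanifolds by a Tonelli Hamiltonian. arXiv:2507.14561.

\bibitem[Cor92]{Cor} J.-M. Coron. Global asymptotic stabilization for controllable systems without drift. \emph{Math. Control Signals Systems} 5 (1992), 295--312.

\bibitem[CT26]{CT} S.~Charfi and I.~Trifa. A multidimensional Birkhoff theorem for some $C^0$ Lagrangians. arXiv:2609.28373.

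\bibitem[EM70]{EM} D.~Ebin and J.~Marsden. Groups of diffeomorphisms and the motion of an incompressible fluid. \emph{Ann. of Math.} 92 (1970), 102--163.

\bibitem[Fat98]{Fat} A.~Fathi. Sur la convergence du semi-groupe de Lax-Oleinik. \emph{C. R. Acad. Sci. Paris S\'er. I} 327 (1998), 267--270.

\bibitem[FFR09]{FFR} A.~Fathi, A.~Figalli and L.~Rifford. On the Hausdorff dimension of the Mather quotient. \emph{Comm. Pure Appl. Math.} 62 (2009), 445--500.

\bibitem[FM00]{FM} A.~Fathi and J.~N. Mather. Failure of convergence of the Lax-Oleinik semi-group in the time-periodic case. \emph{Bull. Soc. Math. France} 128 (2000), 473--483.

\bibitem[HPS77]{HPS} M.~Hirsch, C.~Pugh and M.~Shub. \emph{Invariant Manifolds}. Lecture Notes in Math. 583, Springer, 1977.

\bibitem[Kom73]{Kom} H.~Komatsu. Ultradistributions. I. Structure theorems and a characterization. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA} 20 (1973), 25--105.

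\bibitem[New79]{New} S.~Newhouse. The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms. \emph{Publ. Math. IH\'ES} 50 (1979), 101--151.

\bibitem[PR14]{PR} B.~C. Pooley and J.~C. Robinson. An Eulerian-Lagrangian form for the Euler equations in Sobolev spaces. arXiv:1403.7071.

\bibitem[Rob83]{Rob} C.~Robinson. Bifurcation to infinitely many sinks. \emph{Comm. Math. Phys.} 90 (1983), 433--459.

\bibitem[RS16]{RS} A.~Rainer and G.~Schindl. Equivalence of stability properties for ultradifferentiable function classes. \emph{RACSAM} 110 (2016), 17--32; arXiv:1407.6673.

\bibitem[RSW03]{RSW} J.-P. Rolin, P.~Speissegger and A.~J. Wilkie. Quasianalytic Denjoy-Carleman classes and o-minimality. \emph{J. Amer. Math. Soc.} 16 (2003), 751--777.

\bibitem[Sor08]{Sor} A.~Sorrentino. On the total disconnectedness of the quotient Aubry set. \emph{Ergodic Theory Dynam. Systems} 28 (2008), 267--290.

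\end{thebibliography}

\end{document}
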